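\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sha}{\mathrm{I\!I\!I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\chap}[1]{\section*{#1}}
\newcommand{\sect}[1]{\subsection*{#1}}
\newcommand{\para}[1]{\par\medskip\noindent(#1)\ }
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\square$\par}

\begin{document}

\begin{center}
{\large\bf A short proof of the structure theorem for\\
Tate-Shafarevich groups over global function fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\smallskip
For a class of elliptic curves over global function fields, Brown has
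expressed the invariants of the Tate-Shafarevich group in terms of the
divisibility of Drinfeld-Heegner points. We give a short proof of his theorem.
Greedily chosen auxiliary primes remove two equal cyclic factors at a time from
a Selmer group, and an exchange argument shows that the greedy choice is
optimal. The proof uses neither the Cassels pairing nor prior knowledge of the
rank of the curve or of the finiteness of its Tate-Shafarevich group.

\medskip
\centerline{{\bf Mathematics Subject Classification:} 11G05, 11G09, 11G40}
\centerline{{\bf Keywords:} Selmer groups, Drinfeld-Heegner points, Kolyvagin classes}

\medskip
\centerline{\bf Table of Contents}
\smallskip
\noindent Chapter 1. Preliminaries\\
Chapter 2. Local duality and Selmer groups\\
Chapter 3. The cohomology classes $\gamma_n(c)$\\
Chapter 4. Structure of the Selmer and Tate-Shafarevich groups

\chap{Chapter 1. Preliminaries}

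\sect{1.1. Introduction}

Let $E$ be an elliptic curve over a global field $F$ of characteristic $p>0$.
Let $A$ be the ring of functions regular outside a place $\infty$, and let $K/F$
be an imaginary quadratic extension, subject to the hypotheses (1.2.2). Brown
[2, \S3.1] attaches to these data a set $\mathcal P$ of prime numbers of positive
density. For $l\in\mathcal P$, Drinfeld-Heegner points give rise to points $P_c$
over ring class fields of $K$, indexed by sums $c$ of distinct auxiliary primes,
with $P_0\in E(K)$. The number $M_r$ measures the least divisibility by $l$ of
the $P_c$ for which $c$ has $r$ components (Definition 1.3.4). Our purpose is to
prove the following result, which is Theorem 1.1.1 of [2].

\head{1.1.1. Theorem.} (Brown) {\sl Let $l\in\mathcal P$ be prime to
$|\Pic(A)|$ and let $\epsilon$ be the root number of $E/F$. If $P_0$ is not a
torsion point, then $\Sha(E/F)$ is finite and
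$$\Sha(E/F)[l^\infty]\cong
\bigoplus_{i\ge0,\ (-1)^i=\epsilon}\bigl(\Z/l^{M_i-M_{i+1}}\Z\bigr)^2 .$$}

The version over $K$ and the structure of the Selmer groups are obtained at the
same time (Theorem 4.1.1).

Over $\mathbb Q$ the theorem is due to Kolyvagin [7]. McCallum's proof [11] is
the model for [2], and for Masoero's version in higher weight [9]. It starts
from the finiteness of $\Sha$ and builds a basis dual to a maximal isotropic
subgroup for the Cassels pairing. This gives one inequality for each invariant.
The opposite inequality comes from a separate construction of independent Selmer
classes. Howard [4] bounds the order of $\Sha$ by the methods of Mazur and Rubin
[10], using a generalized Cassels pairing. Zanarella [14] makes that bound exact
by showing that a graph of core vertices is connected. An equivariant version in
terms of Stark systems is given in [8].

The proof below has two steps. First, each auxiliary prime is chosen so that
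localization at it preserves an element of maximal order in a Selmer group. A
count of elements shows that adjoining such a prime removes two equal cyclic
factors, and that the divisibility of $P_c$ drops by the corresponding amount.
This proves the theorem with $M_r$ replaced by the divisibility of one
particular point $P_{c_r}$. Second, we take a divisor which realizes the minimum
$M_r$ and exchange its primes one at a time for new ones. The new primes can be
made to satisfy the conditions of the first step as well, so $P_{c_r}$ realizes
the minimum. Thus no Cassels pairing, basis of $\Sha$ or graph of core vertices
is needed.

Several ingredients are borrowed. The transverse Selmer groups and the counting
argument of Lemma 2.3.2 come from [10, \S4.1], and the idea of removing the
largest cyclic factor at each step is also found in [10, Chapter 4]. The
comparison of self-dual Selmer groups at one prime is in the spirit of
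[4, \S1.5] and [5]. Lemma 2.4.2 and Chapter 3 are versions of standard arguments
of Kolyvagin (see [3], [11]). The exchange of primes is also Kolyvagin's idea
(see [11, Proposition 5.2] and [2, \S5.2]). What we believe to be new is the use
of Proposition 4.2.1 in place of the Cassels pairing, and the merging of the two
choices of primes in Proposition 4.4.3.

Chapter 1 lists the facts that we quote about ring class fields and
Drinfeld-Heegner points. Chapters 2 and 3 establish the standard properties of
Selmer groups and Kolyvagin classes, and Chapter 4 contains the two steps just
described. No result of [2] is assumed. The supplementary theorems of [2] on
explicit bases and generators of $\Sha$ (4.1.13, 5.6.2 and 5.6.3 there) are not
treated.

\sect{1.2. Notation and hypotheses}

\para{1.2.1} Let

\smallskip
$F$ be a global field of characteristic $p$ with field of constants $\mathbb F_q$;

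$A$ be the ring of elements of $F$ regular outside a fixed place $\infty$;

$K/F$ be a separable quadratic extension in which $\infty$ is inert;

$B$ be the integral closure of $A$ in $K$, and $\tau$ generate $\Gal(K/F)$;

$K[c]$ be the ring class field of the order $O_c$ of conductor $c$ in $B$;

$E/F$ be an elliptic curve, and $I\subseteq A$ its conductor away from $\infty$;

$\epsilon$ be the root number of $E/F$, and $\nu(r)=(-1)^r\epsilon$.

\smallskip\noindent
We write $N[m]$ for the $m$-torsion of a group $N$, $N^\pm$ for the eigenspaces
of $\tau$, $\ord x$ for the order of an element $x$, and $C_e$ for $\Z/l^e\Z$.

\para{1.2.2} The hypotheses are those of [2, (4.1.1)]: the place $\infty$ has
degree one, $E$ has split multiplicative reduction at $\infty$, every prime
dividing $I$ splits in $K$, and $K\ne F\mathbb F_{q^2}$.

\para{1.2.3} Fix a prime number $l$ with the following properties.

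\smallskip
(P1) $l\ne2,p$.

(P2) The image of $\Gal(K^{\rm sep}/K)$ on $T_lE$ contains ${\rm SL}_2(\Z_l)$.
There is an element $\tau_\infty\in\Gal(K(E[l^\infty])/F)$ inducing $\tau$ on
$K$ and ${\rm diag}(1,-1)$ on $T_lE$.

(P3) $H^1(K(E[l^n])/K,E[l^n])=0$ for all $n$.

(P4) $H^1(K_v^{\rm nr}/K_v,E)[l^\infty]=0$ for all places $v$ of $K$.

(P5) $E(K[c])[l]=0$ for all $c$.

(P6) $l$ does not divide $|\Pic(A)|$.

\smallskip\noindent
Properties (P1)--(P5) are part of the definition of $\mathcal P$
[2, Definition 3.1.3], so every $l$ in Theorem 1.1.1 is allowed.

\para{1.2.4} Let $\Lambda^1(n)$ be the set of primes $z\nmid I$ of $A$,
unramified in $K$, whose Frobenius in $\Gal(K(E[l^n])/F)$ is conjugate to
$\tau_\infty$. Let $\Lambda^r(n)$ consist of the sums of $r$ distinct such
primes, so that $\Lambda^0(n)=\{0\}$. Put $\Lambda(n)=\bigcup_r\Lambda^r(n)$. We
write $z\mid c$ if $z$ occurs in $c$.

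A prime $z\in\Lambda^1(n)$ is inert in $K$, and $z$ also denotes the place of
$K$ above it. Let $q_z=|A/z|$ and let $\Fr$ be the $q_z$-power Frobenius
endomorphism of the reduction of $E$ at $z$. Its trace $a_z$ satisfies
$\Fr^2-a_z\Fr+q_z=0$. Comparison with $\tau_\infty$ gives
$$a_z\equiv q_z+1\equiv0\pmod{l^n},\qquad \Fr^2=1\ \text{ on }E[l^n].$$

\sect{1.3. Ring class fields and Drinfeld-Heegner points}

\para{1.3.1} Let $c\in\Lambda(1)$. The field $K[c]$ is Galois over $F$ and
unramified over $K$ outside $c$, and the Artin map identifies $\Pic(O_c)$ with
$\Gal(K[c]/K)$. We have $\Gal(K[c]/K[0])=\prod_{z\mid c}G_z$, where
$$G_z=\Gal(K[c]/K[c-z])\cong\Gal(K[z]/K[0])\cong(B/zB)^*/(A/z)^*$$
is the inertia group at $z$. It is cyclic of order $q_z+1$, and $\tau$ acts on
it by inversion. Fix a generator $\sigma_z$. [See [1, \S2.3].]

If $z\in\Lambda^1(1)$ and $z\nmid c$, the Artin symbol of $z$ is the class of
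$zO_c$, which comes from $\Pic(A)$. By (P6), {\sl the residue degree of $z$ in
$K[c]/K$ is prime to $l$.}

\para{1.3.2} Let $y_c\in E(K[c])$ be the Drinfeld-Heegner point of conductor
$c$, as in [1, \S4.8] and [2, (3.4.7)]. For $c\in\Lambda(1)$ and $z\mid c$ the
following relations hold modulo the torsion subgroup of $E(K[c])$.

\smallskip
(H1) ${\rm Tr}_{K[c]/K[c-z]}\,y_c=a_z\,y_{c-z}$.

(H2) $\Fr\overline{y_c}=\overline{y_{c-z}}$, where the bar denotes reduction at
any place above $z$.

(H3) If $\tilde\tau\in\Gal(K[c]/F)$ lifts $\tau$, then
$\tilde\tau y_c=-\epsilon\,g\,y_c$ for some $g\in\Gal(K[c]/K)$.

\smallskip\noindent
[See [1, Table 4.8.5, Theorem 4.8.9 and Theorem 4.8.6] respectively, and compare
[13, \S4.1].]

In the proofs, all groups of points are tacitly tensored with $\Z_{(l)}$. This
affects neither $l$-power torsion nor quotients modulo $l^n$. By (P5) and the
Mordell-Weil theorem, $E(K[c])$ becomes free of finite rank and (H1)--(H3)
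become equalities.

\para{1.3.3} Let $\mathcal S$ be a set of coset representatives for
$\Gal(K[c]/K[0])$ in $\Gal(K[c]/K)$. Put
$$D_z=-\sum_{i=1}^{q_z}i\sigma_z^i,\qquad D_c=\prod_{z\mid c}D_z,\qquad
P_c=\sum_{s\in\mathcal S}sD_cy_c,$$
$$m(c)=\sup\{m:P_c\in l^mE(K[c])\}.$$
The point $P_0$ is the trace of $y_0$ to $K$. By (H3) it lies in
$E(K)^{-\epsilon}$.

\head{1.3.4. Definition.} $M_r$ is the least $m\ge0$ such that
$P_c\notin l^{m+1}E(K[c])$ for some $c\in\Lambda^r(m+1)$. If there is no such
$m$, then $M_r=\infty$.

\medskip
In particular $M_0=m(0)$, which is finite if $P_0$ has infinite order.

[This is the definition used in the proofs of [2]; see Definition 4.1.6 and
Remarks 4.1.8 there. The introduction to [2] abbreviates it by omitting the
condition on the level of $c$.]

\chap{Chapter 2. Local duality and Selmer groups}

\sect{2.1. Duality}

Put $H_n=H^1(K,E[l^n])$. For a place $v$ of $K$, and with the level $n$
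understood, let $H_v=H^1(K_v,E[l^n])$ and let $L_v\subseteq H_v$ be the Kummer
image of $E(K_v)$. The localization of $x\in H_n$ is written $x_v$. We use the
following standard facts.

\smallskip
(D1) The Weil pairing induces a perfect pairing
$\langle\ ,\ \rangle_v:H_v\times H_v\to\Z/l^n\Z$. It is compatible with $\tau$,
and it is symmetric because the cup product in degree one and the Weil pairing
are both skew. The subgroup $L_v$ is its own orthogonal complement. At places of
good reduction, $L_v$ is the group of unramified classes.

(D2) $\sum_v\langle x_v,x'_v\rangle_v=0$ for all $x,x'\in H_n$.

(D3) Fix a place $z$. For each $v\ne z$ choose a subgroup of $H_v$ which is its
own orthogonal complement, and which equals $L_v$ for almost all $v$. Then the
classes of $H_n$ satisfying these local conditions form a finite group, whose
image in $H_z$ is its own orthogonal complement.

\smallskip\noindent
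[See [12, Chapter I, 2.3, 3.4, 3.6 and 4.10]. Statement (D3) is Poitou-Tate
duality in the form of [10, Theorem 2.3.4].]

\sect{2.2. Local cohomology at the primes of $\Lambda^1(n)$}

Let $z\in\Lambda^1(n)$. The Galois group of $K_z$ acts trivially on $E[l^n]$, so
$H_z=\Hom(\Gal(K_z^{\rm sep}/K_z),E[l^n])$. The {\it transverse} subgroup $T_z$
consists of the homomorphisms which become trivial over the completion $K[z]_w$
at a place $w$ above $z$.

\head{2.2.1. Lemma.} {\sl {\rm(i)} Evaluation at $\sigma_z$ is an isomorphism
$T_z\cong E[l^n]$. We have $H_z=L_z\oplus T_z$, and $T_z$ is its own orthogonal
complement.

{\rm(ii)} The eigenspaces $H_z^+$ and $H_z^-$ are orthogonal. For $\delta=\pm1$
there is an isomorphism $(\phi,\psi):H_z^\delta\to(\Z/l^n\Z)^2$ such that
$\ker\psi=L_z^\delta$, $\ker\phi=T_z^\delta$ and
$$\langle x,x'\rangle_z=\phi(x)\psi(x')+\psi(x)\phi(x').$$}

\pf By (1.3.1), the abelian group $\Gal(K[z]_w/K_z)$ contains $G_z$ with index
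prime to $l$. As $l^n$ divides $|G_z|$, evaluation at $\sigma_z$ gives
$T_z\cong E[l^n]$, and $L_z\cap T_z=0$. Evaluation at Frobenius gives
$L_z\cong E[l^n]$. The tame Galois group has two generators, so
$|H_z|\le l^{4n}$ and $H_z=L_z\oplus T_z$.

An element $x$ of $L_z$ or $T_z$ has cyclic image, on which the Weil pairing is
trivial, so $\langle x,x\rangle_z=0$. Since $l$ is odd and the pairing is
symmetric, $T_z$ is isotropic. Its order shows that it is its own complement.

Under the two evaluation maps, $\tau$ acts on $L_z$ as $\Fr$ and on $T_z$ as
$-\Fr$. Hence $L_z^\delta$ and $T_z^\delta$ are cyclic of order $l^n$. The
pairing is $\tau$-invariant, so $H_z^+\perp H_z^-$ and the pairing is perfect on
$H_z^\delta$. Choose generators of $L_z^\delta$ and $T_z^\delta$ which pair to
$1$, and let $\phi,\psi$ be the corresponding coordinates. \done

\sect{2.3. The Selmer groups $S_n(c)$}

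\para{2.3.1} For $c\in\Lambda(n)$ put
$$S_n(c)=\{x\in H_n:\ x_v\in L_v\text{ for }v\nmid c,\quad
x_z\in T_z\text{ for }z\mid c\}.$$
Thus $S_n(0)=\Sel_{l^n}(E/K)$. For a prime $z\in\Lambda^1(n)$ with $z\nmid c$,
define $S_n^z(c)$ in the same way but with no condition at $z$. These groups are
finite and stable under $\tau$.

Let $k\le n$. Since $E(K)[l]=0$, the natural map identifies $H_k$ with
$H_n[l^k]$. For $x\in H_k$, the condition $x_v\in L_v$ has the same meaning at
levels $k$ and $n$, because it says that $x$ dies in $H^1(K_v,E)$. For
$z\in\Lambda^1(n)$ the same is true of the conditions $x_z\in T_z$ and $x_z=0$,
because $x_z$ is the same homomorphism at both levels.

\head{2.3.2. Lemma.} {\sl Let $U=S_n^z(c)^\delta$ and $U_0=\{x\in U:x_z=0\}$.
Then $U\cong C_n\oplus U_0$.}

\pf By (D3) and Lemma 2.2.1, the image of $U$ in $H_z^\delta$ is its own
orthogonal complement there. Hence $|U|=l^n|U_0|$. By (2.3.1), the same argument
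at level $k$ gives $|U[l^k]|=l^k\,|U_0[l^k]|$ for every $k\le n$. A finite
abelian group killed by $l^n$ is determined by the orders of its $l^k$-torsion
subgroups, and the lemma follows. \done

\sect{2.4. The choice of primes}

\head{2.4.1. Definition.} A prime $z\in\Lambda^1(n)$ {\it detects} a class
$x\in H_n$ if $\ord x_z=\ord x$.

\medskip
By (2.3.1), this does not depend on the level $k\le n$ at which $x$ is viewed.

\head{2.4.2. Lemma.} {\sl Given at most three classes in $H_n^+$ and at most
three in $H_n^-$, there are infinitely many $z\in\Lambda^1(n)$ which detect them
all.}

\pf Discard the zero classes and replace each of the others by a multiple of
order $l$. It suffices to make all their localizations nonzero. Let
$X=X^+\oplus X^-$ be their span and put $\Omega=K(E[l^n])$. By (P3), restriction
embeds $X$ in $\Hom(\Gal(\Omega^{\rm sep}/\Omega),E[l])$. Let $\Omega'/\Omega$
be the extension cut out by $X$. It is Galois over $F$, and evaluation gives a
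$\Gal(\Omega/F)$-equivariant injection
$$G=\Gal(\Omega'/\Omega)\longrightarrow\Hom(X,E[l]).$$
This map is surjective. Indeed, $E[l]$ is an absolutely irreducible
$\Gal(\Omega/K)$-module by (P2). So a proper submodule of $\Hom(X,E[l])$ is
annihilated by evaluation at some nonzero $x\in X$, whereas no such $x$ vanishes
on $G$.

As $l\ge3$, three proper subspaces cannot cover an $\mathbb F_l$-vector space.
There are therefore linear maps from $X^\pm$ to the eigenlines $E[l]^\pm$ of
$\tau_\infty$ which are nonzero on the given classes. Together they define an
element $g\in G$ fixed by $\tau_\infty$. Since $|G|$ is odd, $\tau_\infty$ lifts
to an involution $t\in\Gal(\Omega'/F)$, and $t$ commutes with $g$.

By the Chebotarev theorem, infinitely many $z\in\Lambda^1(n)$ have Frobenius
conjugate to $tg$ in $\Omega'/F$. Over $K$ such a prime has Frobenius
$(tg)^2=g^2$ at a suitable place of $\Omega'$. Each given class $x$ satisfies
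$x(g^2)=2x(g)\ne0$, so $x_z\ne0$. \done

\chap{Chapter 3. The cohomology classes $\gamma_n(c)$}

\sect{3.1. Construction of the classes}

\head{3.1.1. Lemma.} {\sl Let $c\in\Lambda^r(n)$. The image of $P_c$ in
$E(K[c])/l^nE(K[c])$ is independent of $\mathcal S$ and is fixed by
$\Gal(K[c]/K)$. The involution $\tau$ acts on it by $-\nu(r)$.}

\pf In $\Z[G_z]$ we have
$$(\sigma_z-1)D_z=\sum_{g\in G_z}g-(q_z+1).\leqno(3.1.2)$$
By (H1) and (1.2.4), $D_cy_c$ is therefore fixed by $\Gal(K[c]/K[0])$ modulo
$l^n$. So $P_c$ modulo $l^n$ is the sum of its conjugates under $\Gal(K[0]/K)$,
which proves the first assertion.

Since $\tau$ inverts $\sigma_z$, we have
$\tilde\tau D_z\tilde\tau^{-1}\equiv-D_z$ modulo $q_z+1$. Hence (H3) gives
$\tilde\tau D_cy_c\equiv-\nu(r)\,gD_cy_c$ modulo $l^n$. Summing over conjugates
absorbs $g$. \done

\para{3.1.3} By (P5) and the inflation-restriction sequence, $H_n$ is isomorphic
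to $H^1(K[c],E[l^n])^{\Gal(K[c]/K)}$. Let $\gamma_n(c)\in H_n^{-\nu(r)}$ be the
class which restricts to the Kummer class of $P_c$. If $l^nR=P_c$ with
$R\in E(K^{\rm sep})$, it is represented by the cocycle
$$g\longmapsto(g-1)R-\frac{(g-1)P_c}{l^n},\leqno(3.1.4)$$
where the division takes place in the torsion-free group $E(K[c])$. The order of
$\gamma_n(c)$ is that of $P_c$ modulo $l^n$, so
$$\ord\gamma_n(c)=l^{\max(0,\,n-m(c))}.\leqno(3.1.5)$$

\sect{3.2. Localizations of the classes}

\head{3.2.1. Proposition.} {\sl Let $c\in\Lambda^r(n)$.

{\rm(i)} The class $\gamma_n(c)$ lies in $S_n(c)^{-\nu(r)}$.

{\rm(ii)} If $z\mid c$, then $\ord\gamma_n(c)_z=\ord\gamma_n(c-z)_z$.}

\pf (i) The image of $\gamma_n(c)$ in $H^1(K,E)$ dies over $K[c]$. If
$v\nmid c$, this field is unramified at $v$, and (P4) gives
$\gamma_n(c)_v\in L_v$.

Now let $z\mid c$ and put $c'=c-z$. Fix a place $w$ of $K^{\rm sep}$ above $z$,
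denote reduction at $w$ by a bar, and identify $E[l^n]$ with its reduction. The
residue degree $f$ of $z$ in $K[c']/K$ is prime to $l$ by (1.3.1). Put
$Q=\sum_{s\in\mathcal S}sD_{c'}y_c$, so that $P_c=D_zQ$.

The inertia group $G_z$ acts trivially on reductions, so
$P_c+\frac12q_z(q_z+1)Q$ reduces to zero. The kernel of reduction on $E(K[c]_w)$
is a pro-$p$ group, whence $P_c\in l^nE(K[c]_w)$. Thus $\gamma_n(c)_z$ becomes
trivial over $K[c]_w$. The degree of this field over $K[z]_w$ divides $f$, so
$\gamma_n(c)_z\in T_z$.

\smallskip
(ii) We may use $\mathcal S$ to define $P_{c'}$ as well. From (3.1.2) and (H1),
and from (H2) at the conjugates of $w$, we obtain
$$(\sigma_z-1)P_c=a_zP_{c'}-(q_z+1)Q,\qquad \Fr\overline Q=\overline{P_{c'}}.$$
Choose a point $Y$ on the reduced curve with $l^nY=\overline Q$. By
Lemma 2.2.1(i), the order of $\gamma_n(c)_z$ is that of its value $u\in E[l^n]$
at an inertia element $\sigma$ lifting $\sigma_z$. Since $(\sigma-1)R$ reduces
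to zero, (3.1.4) gives
$$u=\frac{q_z+1}{l^n}\,\overline Q-\frac{a_z}{l^n}\,\overline{P_{c'}}
=(q_z+1-a_z\Fr)Y=(1-\Fr^2)Y.$$
The class $\gamma_n(c')_z$ is unramified, and it keeps its order over $K[c']_w$
because $l\nmid f$. Over that field it is the Kummer class of $P_{c'}$. As
$l^n\Fr Y=\overline{P_{c'}}$ and $\Fr^2u=u$, its value at Frobenius is
$$(\Fr^{2f}-1)\Fr Y=-f\Fr u.$$
This has the same order as $u$. \done

\chap{Chapter 4. Structure of the Selmer and Tate-Shafarevich groups}

\sect{4.1. Statement of the main theorem}

The following theorem comprises Theorems 4.1.9, 4.1.14 and 4.1.15 of [2]. It is
proved in \S4.5, together with Theorem 1.1.1.

\head{4.1.1. Theorem.} {\sl Assume {\rm(1.2.2)} and {\rm(1.2.3)}, and suppose
that $P_0$ has infinite order.

{\rm(i)} All the $M_i$ are finite. The differences $e_i=M_i-M_{i+1}$ satisfy
$e_i\ge e_{i+2}\ge0$, and almost all of them are zero.

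{\rm(ii)} The group $\Sha(E/K)$ is finite, and
$$\Sha(E/K)[l^\infty]^{\epsilon}\cong\bigoplus_{i\ {\rm even}}C_{e_i}^2,\qquad
\Sha(E/K)[l^\infty]^{-\epsilon}\cong\bigoplus_{i\ {\rm odd}}C_{e_i}^2 .$$
In particular $|\Sha(E/K)[l^\infty]|=l^{2(M_0-\min_iM_i)}$.

{\rm(iii)} The group $E(K)$ has rank one, and $l^{M_0}$ is the exact power of
$l$ dividing $[E(K):\Z P_0]$. For every $m$, the surjection from
$\Sel_{l^m}(E/K)$ to $\Sha(E/K)[l^m]$ splits, and
$$\Sel_{l^m}(E/K)^{\epsilon}\cong\Sha(E/K)[l^m]^{\epsilon},\qquad
\Sel_{l^m}(E/K)^{-\epsilon}\cong C_m\oplus\Sha(E/K)[l^m]^{-\epsilon}.$$}

\sect{4.2. Adjoining a prime}

\head{4.2.1. Proposition.} {\sl Let $c\in\Lambda(n)$ and $\delta=\pm1$, and let
$l^e$ be the exponent of $S_n(c)^\delta$. Suppose that $z\in\Lambda^1(n)$ does
not divide $c$ and detects an element $b\in S_n(c)^\delta$ of order $l^e$. Then

{\rm(i)} $\ord x_z=\ord(l^ex)$ for every $x\in S_n(c+z)^\delta$;

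{\rm(ii)} $S_n(c+z)^\delta\oplus C_e^2\cong S_n(c)^\delta\oplus C_n$.}

\pf Let $U$ and $U_0$ be as in Lemma 2.3.2, and regard the coordinates
$\phi,\psi$ of Lemma 2.2.1 as maps on $U$. Put
$$V=\ker\psi=S_n(c)^\delta,\qquad W=\ker\phi=S_n(c+z)^\delta .$$
The cyclic group $\phi(V)$ is killed by $l^e$ and contains $\phi(b)$, which has
order $l^e$. Hence $V=\Z b\oplus U_0$.

Since $U\cong C_n\oplus U_0$ and $l^e$ kills $U_0$, the group $U[l^e]$ has order
$l^e|U_0|=|V|$. It contains $V$, so $U[l^e]=V=\ker\psi$. Therefore $\psi(x)$ and
$l^ex$ have the same order for every $x\in U$. This proves (i).

Take $u\in U$ of order $l^n$. Then $\psi(u)$ has order $l^{n-e}=[U:V]$, so
$U=V+\Z u$. The local conditions away from $z$ are isotropic, so (D2) gives
$$2\phi(u)\psi(u)=\langle u_z,u_z\rangle_z=0.$$
As $\psi(u)$ is $l^e$ times a unit, $l^e$ kills $\phi(u)$. Thus $\phi(U)$ is
generated by $\phi(b)$, and $U=\Z b\oplus W$. Finally
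$$W\oplus C_e^2\cong U\oplus C_e\cong C_n\oplus U_0\oplus C_e\cong C_n\oplus V.
\eqno\square$$

\sect{4.3. Exchanging a prime}

\head{4.3.1. Proposition.} {\sl Let $d\in\Lambda^r(k)$ satisfy
$\gamma_k(d)\ne0$, and let $z_0\mid d$. There is a class $h\in H_k^{\nu(r)}$
with the following property. If $z\in\Lambda^1(k)$ does not divide $d$ and
detects both $\gamma_k(d)$ and $h$, then $\gamma_k(d-z_0+z)\ne0$.}

\pf By Lemma 2.3.2 we can choose $h\in S_k^{z_0}(d-z_0)^{\nu(r)}$ of order
$l^k$. Given $z$, put $x=\gamma_k(d+z)\in S_k(d+z)^{\nu(r)}$. Away from $z_0$
and $z$, the classes $x$ and $h$ satisfy the same isotropic local conditions. So
(D2) gives
$$\langle x_z,h_z\rangle_z+\langle x_{z_0},h_{z_0}\rangle_{z_0}=0.$$
Now $h_z$ generates $L_z^{\nu(r)}$. Also $x_z$ lies in $T_z^{\nu(r)}$, and it is
nonzero because $\ord x_z=\ord\gamma_k(d)_z>1$. The first term is therefore
nonzero, by Lemma 2.2.1(ii). Hence $x_{z_0}\ne0$, and Proposition 3.2.1(ii)
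gives $\gamma_k(d+z-z_0)_{z_0}\ne0$. \done

\sect{4.4. Greedy sequences}

From now on, $P_0$ has infinite order and $n=M_0+1$.

\head{4.4.1. Definition.} Let $z_1,z_2,\ldots$ be distinct primes of
$\Lambda^1(n)$. Put $c_0=0$ and $c_i=z_1+\cdots+z_i$. The sequence is
{\it greedy} if, for every $i\ge0$, the prime $z_{i+1}$ detects $\gamma_n(c_i)$,
an element of maximal order in $S_n(c_i)^+$, and an element of maximal order in
$S_n(c_i)^-$.

\medskip
Each step involves at most two classes in each eigenspace. By Lemma 2.4.2, greedy
sequences exist, and at every step there is room to detect one further class in
each eigenspace.

\head{4.4.2. Proposition.} {\sl There are unique integers $e_i$ $(i\ge0)$,
almost all zero, such that $n>e_i\ge e_{i+2}\ge0$ and
$$\Sel_{l^n}(E/K)^{\epsilon}\cong\bigoplus_{i\ {\rm even}}C_{e_i}^2,\qquad
\Sel_{l^n}(E/K)^{-\epsilon}\cong C_n\oplus\bigoplus_{i\ {\rm odd}}C_{e_i}^2 .$$
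For every greedy sequence and every $r$, we have
$m(c_r)=M_0-e_0-\cdots-e_{r-1}$.}

\pf Uniqueness is clear. Take any greedy sequence, and put
$$X_i=S_n(c_i)^{\nu(i)},\qquad Y_i=S_n(c_i)^{-\nu(i)}.$$
Let $l^{e_i}$ be the exponent of $X_i$. The groups $X_i$ and $Y_{i+1}$ have the
same sign, and $\gamma_n(c_{i+1})\in Y_{i+1}$. Propositions 4.2.1(i) and
3.2.1(ii), together with the choice of $z=z_{i+1}$, give
$$\ord\bigl(l^{e_i}\gamma_n(c_{i+1})\bigr)=\ord\gamma_n(c_{i+1})_z
=\ord\gamma_n(c_i)_z=\ord\gamma_n(c_i).$$
Since $\gamma_n(0)\ne0$, all these classes are nonzero, and (3.1.5) gives
$m(c_{i+1})=m(c_i)-e_i$. In particular $\sum_ie_i\le M_0<n$, so $X_i=0$ for all
large $i$.

Proposition 4.2.1(ii), applied to $X_i$, gives
$$Y_{i+1}\oplus C_{e_i}^2\cong X_i\oplus C_n .$$
As $e_i<n$, the group $Y_{i+1}$ has exponent $l^n$. So does $Y_0$, because it
contains $E(K)^{-\epsilon}/l^n$, and the free module $E(K)^{-\epsilon}$ contains
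$P_0\ne0$. We can therefore apply Proposition 4.2.1(ii) to every $Y_i$, with
$e=n$. After cancelling one factor $C_n$, it reads
$$Y_i\cong C_n\oplus X_{i+1}.$$
Substituting this, with $i+1$ in place of $i$, into the previous isomorphism and
cancelling again, we find
$$X_i\cong C_{e_i}^2\oplus X_{i+2}.$$
Hence $e_i\ge e_{i+2}$, and iteration gives the stated decompositions of $X_0$
and of $Y_0\cong C_n\oplus X_1$. By uniqueness, the $e_i$ do not depend on the
greedy sequence. \done

\head{4.4.3. Proposition.} {\sl For every greedy sequence and every $r$, we have
$m(c_r)=M_r$.}

\pf By Proposition 4.4.2, the integer $\mu=m(c_r)$ is the same for all greedy
sequences, and $\mu<n$. Since $c_r\in\Lambda^r(n)\subseteq\Lambda^r(\mu+1)$, we
have $M_r\le\mu$.

Put $k=M_r+1\le n$. By the definition of $M_r$, there is a divisor
$d_0=w_1+\cdots+w_r\in\Lambda^r(k)$ with $\gamma_k(d_0)\ne0$. We construct a
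greedy sequence such that the divisors
$$d_i=z_1+\cdots+z_i+w_{i+1}+\cdots+w_r\in\Lambda^r(k)\qquad(0\le i\le r)$$
all satisfy $\gamma_k(d_i)\ne0$.

Suppose that $z_1,\ldots,z_i$ have been chosen, with $i<r$. Let $h$ be the class
given by Proposition 4.3.1 for $d_i$ and its prime $w_{i+1}$. The classes
$\gamma_k(d_i)$ and $h$ lie in opposite eigenspaces of $H_k\subseteq H_n$. By
Lemma 2.4.2 there is a prime $z_{i+1}\in\Lambda^1(n)$, not dividing $d_i$, which
detects both of them and also meets the conditions of Definition 4.4.1. Then
$\gamma_k(d_{i+1})\ne0$, as required. After $r$ steps, continue the greedy
sequence in any way.

Now $d_r=c_r$, so $\gamma_k(c_r)\ne0$. By (3.1.5) this means that $\mu<k$, that
is, $\mu\le M_r$. \done

\sect{4.5. Proofs of Theorems 4.1.1 and 1.1.1}

We quote one further result. If an abelian variety over a global function field
has a Tate-Shafarevich group whose $l$-primary part is finite for one prime $l$,
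then the whole group is finite. [This is part of the main theorem of Kato and
Trihan [6], which extends work of Tate and Milne.] It is needed only for the
primes other than $l$.

\medskip\noindent{\it Proof of Theorem 4.1.1.}
Propositions 4.4.2 and 4.4.3 give $e_i=M_i-M_{i+1}$, which proves (i).

For every $m$ and each sign, the sequence
$$0\to E(K)^\pm/l^m\to\Sel_{l^m}(E/K)^\pm\to\Sha(E/K)[l^m]^\pm\to0$$
splits, because its first term is free, hence injective, over $\Z/l^m\Z$. Take
$m=n$. By Proposition 4.4.2, the factor $C_n$ occurs exactly once in the Selmer
group. Hence $E(K)=E(K)^{-\epsilon}$ has rank one, and the groups
$\Sha(E/K)[l^n]^\pm$ are the direct sums displayed in (ii). They contain no
element of order $l^n$, so $\Sha(E/K)[l^n]=\Sha(E/K)[l^\infty]$. This group is
therefore finite, and so is $\Sha(E/K)$. This proves (ii).

The class $\gamma_n(0)$ is the image of $P_0$ in $E(K)/l^n\cong C_n$, and it has
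order $l^{n-M_0}=l$. So $P_0$ is $l^{M_0}$ times a generator of the
$\Z_{(l)}$-module $E(K)$. Together with the split sequences above, this proves
(iii). \done

\medskip\noindent{\it Proof of Theorem 1.1.1.}
As $l$ is odd, restriction identifies the $l$-primary part of $H^1(F,E)$ with
that of $H^1(K,E)^+$, and it is injective on $l$-primary parts at every place.
Hence
$$\Sha(E/F)[l^\infty]\cong\Sha(E/K)[l^\infty]^+ .$$
By Theorem 4.1.1(ii), the right side is the sum of the groups
$(\Z/l^{M_i-M_{i+1}}\Z)^2$ over the $i\ge0$ with $(-1)^i=\epsilon$. It is finite,
and therefore $\Sha(E/F)$ is finite. \done

\section*{References}
\begingroup\parindent0pt\parskip4pt

[1] Brown M.L., Heegner Modules and Elliptic Curves. Lecture Notes in
Mathematics 1849, Springer, 2004.

[2] Brown M.L., Structure of Tate-Shafarevich groups of elliptic curves over
global function fields. arXiv:1602.02932.

[3] Gross B.H., Kolyvagin's work on modular elliptic curves. In: $L$-functions
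and Arithmetic, Cambridge University Press, 1991, pp. 235--256.

[4] Howard B., The Heegner point Kolyvagin system. Compositio Math. {\bf140}
(2004), 1439--1472.

[5] Jetchev D., Global divisibility of Heegner points and Tamagawa numbers.
Compositio Math. {\bf144} (2008), 811--826.

[6] Kato K., Trihan F., On the conjectures of Birch and Swinnerton-Dyer in
characteristic $p>0$. Invent. Math. {\bf153} (2003), 537--592.

[7] Kolyvagin V.A., On the structure of Shafarevich-Tate groups. In: Algebraic
Geometry (Chicago, 1989), Lecture Notes in Mathematics 1479, Springer, 1991.

[8] Macias Castillo D., Sano T., On Selmer complexes, Stark systems and derived
$p$-adic heights. arXiv:2603.23978.

[9] Masoero D., On the structure of Selmer and Shafarevich-Tate groups of higher
weight modular forms. arXiv:1611.03975.

[10] Mazur B., Rubin K., Kolyvagin Systems. Mem. Amer. Math. Soc. {\bf168}
(2004), no. 799.

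[11] McCallum W.G., Kolyvagin's work on Shafarevich-Tate groups. In:
$L$-functions and Arithmetic, Cambridge University Press, 1991, pp. 295--316.

[12] Milne J.S., Arithmetic Duality Theorems. Academic Press, 1986.

[13] Vigni S., On ring class eigenspaces of Mordell-Weil groups of elliptic
curves over global function fields. arXiv:0804.1658.

[14] Zanarella M., On Howard's main conjecture and the Heegner point Kolyvagin
system. arXiv:1908.09197.

\endgroup
\end{document}
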